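\documentclass[pre,eqsecnum,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\msum}{\sideset{}{'}\sum}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Casimir-Lifshitz entropy and thermal pressure:\\
from a simple model to optimal bounds for dispersive materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casimir free energy of two plates is non-analytic where zero temperature meets perfect reflection. For constant reflection coefficients we resolve this double limit by a low temperature expansion which is uniform in the reflectivity. We then turn to any two local, isotropic, non-magnetic half-spaces, assuming only causality and passivity. We prove that the TM entropy is positive and increasing at all temperatures, that the TE entropy is negative at all temperatures unless both media have a plasma pole, and that both obey Nernst's theorem for fixed permittivities. The total entropy lies between $-\zeta(3)/16\pi a^2$ and $\zeta(3)/8\pi a^2$, and the thermal correction to the pressure between $-\zeta(3)T/4\pi a^3$ and $\zeta(3)T/8\pi a^3$. All four constants are optimal. If the materials are changed arbitrarily while $T\to0$, the possible limits of the entropy fill exactly the interval $|S|\le\zeta(3)/16\pi a^2$. The known anomalies of Drude metals and of weakly conducting dielectrics are thus the extreme ones.
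\end{abstract}

\maketitle

\section{Introduction}

Two perfect mirrors a distance $a$ apart have at zero temperature the free energy $-\pi^2/720a^3$ per unit area, as Casimir found in 1948 \cite{casimir}. We use units $\hbar=k_\mathrm{B}=c=1$ and count attractive pressures as negative. At high temperature each of the two polarisations contributes an entropy $S_*$ and a pressure $-P_*$ \cite{mehra}, where
\be\label{scales}
  S_*=\frac{\zeta(3)}{16\pi a^2};\qquad P_*=\frac{\zeta(3)T}{8\pi a^3}.
\ee
We shall show that these two classical quantities limit the thermal Casimir effect of real half-spaces at \emph{every} temperature.

Our starting point is the work of Ellingsen \cite{ellingsen}, who obtained the thermal behaviour of plates whose reflection coefficients do not depend on frequency or angle. The thermal correction to the free energy is an asymptotic series beginning with $T^4$. Its coefficients diverge as reflection becomes perfect, and for perfect mirrors a $T^3$ term appears instead. He related this to the anomalous zero temperature entropies met in the Lifshitz theory \cite{lifshitz}. One is led to ask what happens inside the double limit, and how large the anomalies can be once the assumption of constant reflection is dropped.

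We answer both questions. Let $S=-\partial\mF/\partial T$, $\Delta\mF=\mF^T-\mF^0$ and $\Delta P=P^T-P^0$, all at fixed permittivities. Our main result is that for any two causal and passive half-spaces which are local, isotropic and non-magnetic, and for all $a,T>0$,
\begin{subequations}\label{main}
\begin{align}
  -S_*<S&\le S_*\min\{2,\,1+41aT\},\label{mainS}\\
  -P_*\min\{2,\,1+9aT\}\le\Delta P&\le P_*.\label{mainP}
\end{align}
\end{subequations}
The bounds (\ref{mainS}) also hold for $-\Delta\mF/T$. The constants $1$ and $2$ are optimal wherever they occur; we make no such claim for $41$ and $9$.

Section \ref{sec_review} fixes the assumptions and reviews earlier work. In section \ref{sec_const} we resolve the double limit of the constant reflection model. Section \ref{sec_kernel} isolates the property of that model which controls its entropy, and section \ref{sec_real} shows in what form the property survives for Fresnel coefficients. The bounds (\ref{mainS}) and (\ref{mainP}) are derived in sections \ref{sec_bounds} and \ref{sec_pressure}.

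\section{A brief review of the thermal Lifshitz problem}\label{sec_review}

We work with the squared imaginary frequency $z=\zeta^2$. Causality and passivity are expressed by the Kramers-Kronig representation
\be\label{KK}
  \epsilon_j(z)=\epsilon_{j,\infty}+\int_{[0,\infty)}\frac{d\varrho_j(u)}{u+z},\qquad j=1,2,
\ee
where $\epsilon_{j,\infty}\ge1$ and $\varrho_j$ is a positive measure for which the integral converges when $z>0$. We exclude the vacuum, $\epsilon_j\equiv1$, and assume nothing more. The Drude, plasma, Lorentz and Debye models and all their mixtures are included. Put
\be
  B_j(z)=z[\epsilon_j(z)-1],\qquad \eta_j=1/\epsilon_j .
\ee
We say that a medium has a \emph{plasma pole} if $B_j(0^+)>0$. Dielectrics and normal metals have none.

With $\kappa^2=k^2+z$ and $\kappa_j^2=\kappa^2+B_j$, where $k$ is the transverse wave number, the TE ($s$) and TM ($p$) reflection coefficients are
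\be\label{fresnel}
  r_s^{(j)}=\frac{\kappa-\kappa_j}{\kappa+\kappa_j};\qquad
  r_p^{(j)}=\frac{1-w_j}{1+w_j},\quad w_j=\frac{\eta_j\kappa_j}{\kappa}.
\ee
The free energy is $\mF=\mF_s+\mF_p$ with \cite{lifshitz}
\be\label{lif}
  \mF_\sigma^T=-T\msum_{m\ge0}g_\sigma(\zeta_m^2);\qquad
  g_\sigma(z)=-\int\frac{d^2k}{(2\pi)^2}\ln\left[1-r_\sigma^{(1)}r_\sigma^{(2)}e^{-2\kappa a}\right].
\ee
Here $\zeta_m=2\pi mT$, the term $m=0$ has half weight, and values at $z=0$ are limits from above. The subscript ``id'' will refer to one polarisation between ideal mirrors. Thus $0\le g_\sigma\le g_\id$ and $g_\id(0)=2S_*$.

Most of what is known about the temperature dependence of (\ref{lif}) concerns particular permittivities; see \cite{review} for a review. Drude metals have a large repulsive thermal correction \cite{bostrom}. If their relaxation rate vanishes fast enough with $T$, a negative entropy remains at $T=0$, which approaches $-S_*$ for large plasma frequency \cite{bezerra}. Dielectrics whose conductivity freezes out retain a positive entropy \cite{geyer}. At fixed relaxation rate the Drude entropy does vanish at $T=0$ \cite{hoye07}, and the crossover was studied in \cite{ingold}.

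General arguments for Nernst's theorem at fixed permittivity were given by Intravaia and Henkel \cite{intravaia}, by expansion about zero frequency, and by Ellingsen \cite{nernst}, under continuity assumptions on the real frequency axis. On the question of signs, the closest work is that of H{\o}ye, Brevik and Milton \cite{hbm}. They showed from oscillator models that the TE entropy is negative at high temperature. They also observed that it is typically negative at all temperatures, and that the TM entropy is typically, though not necessarily, positive. For half-spaces we shall prove both observations.

Passivity has been used before to bound the force itself \cite{passive}, and recently the non-equilibrium force \cite{khodja} and the zero temperature response to Lorentz violation \cite{escobar}. We know of no earlier optimal bounds on the equilibrium entropy or on the thermal corrections.

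We shall need three standard facts about functions of $z>0$ \cite{ssv}.
\begin{itemize}
\item[(i)] A function is \emph{completely monotone} (CM), meaning $(-1)^nf^{(n)}\ge0$ for all $n\ge0$, if and only if $f(z)=\int e^{-zt}d\mu(t)$ for a positive measure on $[0,\infty)$. Products and convergent positive sums and integrals of CM functions are CM.
\item[(ii)] A \emph{Bernstein function} is a non-negative function with CM derivative. If $B$ is one and $t>0$, then $B/z$ and $e^{-tB}$ are CM and $1-e^{-tB}$ is a Bernstein function.
\item[(iii)] A \emph{Stieltjes function} is one of the form (\ref{KK}) with any non-negative constant term. A non-negative $f$ is of this form if and only if it continues analytically to $\mathbb{C}\setminus(-\infty,0]$ with $\im f\le0$ for $\im z>0$. Then $f$ is CM and $zf$ is a Bernstein function.
\end{itemize}
In particular $B_j$ is a Bernstein function, $1-\eta_j$ is a Stieltjes function, and $e^{-2\kappa a}$ is CM in $z$ at fixed $k\ge0$.

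\section{The double limit for constant reflection}\label{sec_const}

Let $r_\sigma^{(1)}r_\sigma^{(2)}=R=e^{-\delta}$ be constant, with $\delta\ge0$. Expanding the logarithm in (\ref{lif}) gives \cite{ellingsen}
\be\label{gR}
  g_R(\zeta^2)=\frac1{8\pi a^2}\sum_{n=1}^\infty\frac{R^n}{n^3}(1+2na\zeta)e^{-2na\zeta}.
\ee
By Poisson summation,
\be\label{psi}
  \sum_{m\in\mathbb{Z}}(1+2|m|y)e^{-2|m|y}=\frac2y+y^3\psi(y);\qquad
  \psi(y)=\sum_{l=1}^\infty\frac4{(y^2+\pi^2l^2)^2}.
\ee
We use this with $y=2\pi naT$. The term $2/y$ gives the zero temperature energy, so
\be
  \Delta\mF_\sigma=-\frac{\pi^2aT^4}{2}\sum_{n=1}^\infty e^{-n\delta}\psi(2\pi naT).
\ee
The function $\psi$ is even, and its coefficient of $y^{2j}$ is $\psi_j=4(-1)^j(j+1)\zeta(2j+4)/\pi^{2j+4}$, so that $\psi_0=2/45$. It is integrable together with all its derivatives. A second Poisson summation, now over the number $n$ of round trips, therefore gives the exact formula
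\be\label{exact}
  \Delta\mF_\sigma=\frac{\pi^2aT^4}{90}-\frac{\pi T^3}4\sum_{m\in\mathbb{Z}}\re\Psi\!\left(\frac{\delta+2\pi im}{2\pi aT}\right);\qquad
  \Psi(\lambda)=\int_0^\infty e^{-\lambda y}\psi(y)\,dy.
\ee

For $J\ge1$, repeated partial integration yields
\[
  \Psi(\lambda)=\sum_{j<J}\frac{(2j)!\,\psi_j}{\lambda^{2j+1}}+\mathcal{O}(|\lambda|^{-2J-1})
\]
uniformly in $\re\lambda\ge0$. Each term of (\ref{exact}) with $m\ne0$ has $|\lambda|\ge|m|/aT$ whatever the value of $\delta$, so we expand these terms and leave $m=0$ intact. The sums over $m$ follow from Poisson's formula for $u^{2j}e^{-\delta|u|}$:
\[
  \sum_{m\ne0}\re\frac{(2j)!}{(\delta+2\pi im)^{2j+1}}=\Lambda_j(\delta)+\tfrac12\delta_{j0};\qquad
  \Lambda_j(\delta)=\Li_{-2j}(e^{-\delta})-\frac{(2j)!}{\delta^{2j+1}}.
\]
The result is
\be\label{uniform}
  \Delta\mF_\sigma=-\frac{\pi T^3}4\Psi\!\left(\frac{\delta}{2\pi aT}\right)
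  -\frac{\pi^2aT^4}2\sum_{j<J}\psi_j\Lambda_j(\delta)(2\pi aT)^{2j}
  +\mathcal{O}\!\left(T^3(aT)^{2J+1}\right),
\ee
with an error constant which depends on $J$ only.

All of the non-analytic behaviour resides in the scaling function $\Psi$. For $\delta\gg aT$ its expansion cancels the subtracted poles in $\Lambda_j$, and the series of \cite{ellingsen} is recovered. For $\delta=0$ we have $\Psi(0)=\zeta(3)/\pi^2$ and $\Lambda_j(0)=\zeta(-2j)$, which gives the ideal result $-\zeta(3)T^3/4\pi+\pi^2aT^4/90$. This explains why the formal replacement $\Li_{-2j}\to\zeta(-2j)$ made in \cite{ellingsen} works, and it locates the change from $T^4$ to $T^3$ at $1-R\sim2\pi aT$.

\section{Entropy in terms of a universal function}\label{sec_kernel}

By fact (i) the summand $g_R$ is CM, that is, a positive mixture of Gaussians in $\zeta$. We now show that this alone fixes the sign and size of the entropy.

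Every summand we meet will have the form
\be\label{class}
  g(z)=\int_{(0,\infty)}e^{-zt}d\mu(t),\qquad \int e^{-zt}d|\mu|(t)\le4g_\id(z),
\ee
where the measure $\mu$ may be signed. Such a $g$ is analytic for $\re z>0$ and bounded there by $4g_\id(\re z)$. Cauchy's estimate gives $|zg'(z)|\le8g_\id(z/2)$ for $z>0$, so the Matsubara sum may be differentiated term by term:
\be\label{D}
  S[g]=\tfrac12g(0)-D[g];\qquad D[g]=-\sum_{m\ge1}\left[g+2zg'\right]_{z=\zeta_m^2}.
\ee
The same estimates and Vitali's theorem show that, at fixed $T$, the functional $D$ is continuous under pointwise convergence on $z>0$ within the class (\ref{class}).

A single exponential $g=e^{-zt}$ has entropy $\frac12\phi(\zeta_1^2t)$, where
\be\label{phi}
  \phi(x)=\sum_{m\in\mathbb{Z}}(1-2m^2x)e^{-m^2x}
  =\frac{4\pi^{5/2}}{x^{3/2}}\sum_{n=1}^\infty n^2e^{-\pi^2n^2/x}.
\ee
The second form follows from Jacobi's transformation and is a winding number sum of the kind used in the worldline formalism \cite{gies}. Each term with $m\neq0$ in the first form has positive derivative for $x>3/2$. Each term in the second form has positive derivative for $x<2\pi^2/3$. These ranges overlap, so
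\be\label{phimono}
  \phi'(x)>0,\qquad\phi(0^+)=0,\qquad\phi(\infty)=1.
\ee
We shall also use
\be\label{phibound}
  \phi(x)\le1-e^{-x}.
\ee
For $x\ge3/4$ the first form gives $1-\phi\ge2(2x-1)e^{-x}\ge e^{-x}$. The inequality extends to $x<3/4$ because there $\phi(x)/x$ increases, by the second form, while $(1-e^{-x})/x$ decreases.

Integrating over $\mu$ we obtain
\be\label{ruleA}
  S[g]=\tfrac12\int\phi(\zeta_1^2t)\,d\mu(t).
\ee
Since $|\mu|$ is finite, dominated convergence gives $S[g]\to0$ as $T\to0$ and $S[g]\to\frac12g(0)$ as $T\to\infty$. \emph{If $g\ne0$ is CM, the entropy increases strictly between these limits.} In particular $S_\id(T)=S_*-D[g_\id]$ rises from $0$ to $S_*$.

A second rule follows from $ze^{-zt}=-\partial_te^{-zt}$. \emph{If $g$ is in the class (\ref{class}) and $g/z=\int e^{-zt}d\tilde\mu(t)$ is CM, then}
\be\label{ruleB}
  D[g]=\tfrac12\zeta_1^2\int\phi'(\zeta_1^2t)\,d\tilde\mu(t)\ge0,
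\ee
\emph{with equality only for $g=0$.} Here $\tilde\mu$ has no atom at $t=0$ because $g/z\to0$ at infinity. The exchange of sum and integral is allowed since the absolute values add up to at most a constant times $\sum_m g(\zeta_m^2/2)$.

\section{Thermal behaviour of real materials}\label{sec_real}

\subsection{TM polarisation}

We claim that at fixed $k>0$ the square root of $r_p$ is a Stieltjes function of $z$. Dropping the index $j$, we have
\be\label{w2}
  w^2=\frac{\eta(\eta k^2+z)}{k^2+z}=\eta\left[1-\frac{(1-\eta)k^2}{k^2+z}\right].
\ee
On $z>0$ the function $\eta$ is non-decreasing with values in $(0,1)$. Hence $0<w^2\le\eta$ and $dw/dz>0$, which means
\be\label{rplower}
  1>r_p\ge\frac{\sqrt\epsilon-1}{\sqrt\epsilon+1}>0,\qquad \frac{dr_p}{dz}<0.
\ee

Now let $\im z>0$. By (\ref{KK}), $\im(z\epsilon)>0$ and $\im\eta\ge0$. Thus $\kappa$, $\sqrt{k^2+z\epsilon}$ and $w$ are analytic there. Suppose that $w^2=b$ for some $b\in[0,1]$. Then (\ref{w2}) gives
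\[
  z(\eta-b)=k^2(b-\eta^2).
\]
If $\eta=b$ this forces $\eta=1$, since $\eta\ne0$. But $\epsilon$ is real at a non-real point only if it is constant, so the medium would be vacuum. If $\eta\ne b$, then
\be\label{key}
  \frac z{k^2}=-\eta-b+\frac{b(1-b)}{\eta-b}.
\ee
The right hand side has non-positive imaginary part, which contradicts $\im z>0$.

Therefore $w\notin[-1,1]$ in the upper half plane. Equivalently, $r_p$ is analytic there and never lies in $[0,\infty)$, so it has a continuous argument in $(-2\pi,0)$. Just above the positive axis $\im r_p<0$ by (\ref{rplower}), so the argument tends to $0$ on that axis and not to $-2\pi$. The positive root $\sqrt{r_p}$ thus continues to the upper half plane with argument in $(-\pi,0)$, and to the lower one by reflection. The claim follows from fact (iii).

Being the square of a Stieltjes function, $r_p$ is CM. So is every term $(r_p^{(1)}r_p^{(2)}e^{-2\kappa a})^n/n$ of the multiple reflection series, and so is $g_p$. Equation (\ref{ruleA}) now gives, for all $T>0$,
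\be\label{TM}
  0<S_p(T)<S_p^\infty\le S_*,\qquad S_p\text{ strictly increasing},\qquad S_p(0^+)=0,
\ee
where $S_\sigma^\infty=\frac12g_\sigma(0)$ is the high temperature limit.

\subsection{TE polarisation}

For the TE mode it is $g_s/z$ which is CM. To see this, write $r_j=-r_s^{(j)}$ and use Lifshitz's variable $\xi=\kappa/\zeta$:
\be
  \frac{g_s(z)}z=\frac1{2\pi}\int_1^\infty\xi\,d\xi\sum_{n=1}^\infty\frac{(r_1r_2)^n}ne^{-2na\xi\sqrt z};\qquad
  r_j=1-\frac{2\xi}{\xi+\sqrt{\xi^2+\epsilon_j-1}}.
\ee
For $\im z>0$ the last square root is analytic, with positive real part and non-positive imaginary part. At fixed $\xi$, therefore, $r_j$ is a Stieltjes function, and $g_s/z$ is CM by fact (i).

We also need to compare $g_s$ with $g_\id$. For this we use a representation by Brownian sojourn times. It is a form of the TE worldline integral of Mackrory, Bhattacharya and Steck \cite{mackrory} (see also \cite{gies}), and we derive it directly from (\ref{lif}). Regard $\kappa^2$, $B_1$ and $B_2$ as independent variables, and let $L=-\ln(1-r_1r_2e^{-2\kappa a})$. Let $G$ be the Green's function of $-\partial_y^2+\kappa^2+B_1\Theta(-y)+B_2\Theta(y-a)$. For $y<0$ and $y'>a$,
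\[
  G(y,y')=\frac{2\kappa\,e^{-\kappa a}\,e^{\kappa_1y-\kappa_2(y'-a)}}{(\kappa_1+\kappa)(\kappa_2+\kappa)(1-r_1r_2e^{-2\kappa a})}.
\]
Since $\partial r_j/\partial B_j=\kappa/[\kappa_j(\kappa_j+\kappa)^2]$, we find
\be\label{mixed}
  \frac{\partial^2L}{\partial B_1\partial B_2}
  =\frac{\partial r_1}{\partial B_1}\frac{\partial r_2}{\partial B_2}\frac{e^{-2\kappa a}}{(1-r_1r_2e^{-2\kappa a})^2}
  =\int_{-\infty}^0dy\int_a^\infty dy'\,G(y,y')^2.
\ee

The Feynman-Kac formula \cite{simon} states that
\[
  G(y,y')=\int_0^\infty dt\,\frac{e^{-(y-y')^2/4t}}{\sqrt{4\pi t}}\left\langle e^{-\kappa^2t-B_1t_1-B_2t_2}\right\rangle ,
\]
where the average is over Brownian bridges from $y$ to $y'$ of duration $t$, and $t_j$ is the time spent in medium $j$. The end points lie inside the media, so $0<t_j\le t$. Hence $G$ is the Laplace transform in $(\kappa^2,B_1,B_2)$ of a positive measure on the set $0<t_j\le t$. The same is then true of $G^2$ and of (\ref{mixed}).

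Now $L$ vanishes when either $B_j$ does. We integrate (\ref{mixed}) over each $B_j$ from zero, and then over $\mathbf{k}$, which supplies a factor $1/4\pi t$. All integrands are positive, and we obtain
\be\label{world}
  g_s(z)=\int e^{-zt}(1-A_1)(1-A_2)\,d\nu(t,t_1,t_2);\qquad A_j=e^{-t_jB_j(z)},
\ee
with a positive measure $\nu$ which is independent of the materials. Letting $B_j\to\infty$ shows that $\int e^{-zt}d\nu=g_\id(z)$.

By fact (ii), both $A_j$ and $(1-A_j)/z$ are CM. Writing $(1-A_1)(1-A_2)=(1+A_1A_2)-(A_1+A_2)$ exhibits $g_s$ as a difference of two CM functions, each at most $2g_\id$. So $g_s$ belongs to the class (\ref{class}), and likewise $g_\id-g_s$. Moreover
\be
  \frac{g_\id-g_s}z=\int e^{-zt}\left[\frac{A_1}z+A_2\frac{1-A_1}z\right]d\nu
\ee
is CM. Applying (\ref{ruleB}) to $g_s$ and to $g_\id-g_s$ gives $0<D[g_s]\le D[g_\id]$. Thus, for all $T>0$,
\be\label{TE}
  S_s^\infty-S_*+S_\id(T)\le S_s(T)<S_s^\infty,\qquad S_s(0^+)=0.
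\ee
Here $0\le S_s^\infty\le S_*$, and $S_s^\infty=0$ unless both media have a plasma pole. \emph{If either plate is a dielectric or a normal metal, the TE entropy is negative at every temperature.}

\section{Optimal bounds on entropy and free energy}\label{sec_bounds}

Adding (\ref{TM}) and (\ref{TE}) we find that $S(0^+)=0$ for every pair of permittivities (\ref{KK}), and that
\be\label{total}
  -S_*+S_\id(T)<S(T)<S_s^\infty+S_p^\infty\le2S_*.
\ee
Unless both media have a plasma pole, this gives $|S|<S_*$ at all temperatures.

To complete the proof of (\ref{mainS}), suppose that $\Omega^2=\min_jB_j(0)>0$. We show that the two polarisations cannot both have a large entropy when $aT$ is small. The constant reflection model serves as the comparison. Put $\alpha=\zeta(2)/\zeta(3)$ and
\be
  \tau=2a\zeta_1=4\pi aT.
\ee
Using $1-R^n\le n(1-R)$ and $1-(1+y)e^{-y}\le y/e$ in (\ref{gR}) gives
\be\label{gRbound}
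  1-\frac{g_R(\zeta^2)}{2S_*}\le\alpha\left[1-R+\frac{2a\zeta}e\right].
\ee
Since $t_j\le t$ in (\ref{world}), we have $g_s(0)\le g_\id(0)-g_\id(\Omega^2)$, and so
\be
  X\equiv S_s^\infty/S_*\le2\alpha a\Omega/e.
\ee

For the TM mode, (\ref{phibound}) and (\ref{ruleA}) give $2S_p\le g_p(0)-g_p(\zeta_1^2)$. Let $N^2=\min_j\epsilon_j(\zeta_1^2)$, so that $N\ge\Omega/\zeta_1$. By (\ref{rplower}), $g_p(\zeta_1^2)\ge g_R(\zeta_1^2)$ with $R=(N-1)^2/(N+1)^2$, for which $1-R\le4/N$. Therefore
\be
  Y\equiv S_p/S_*\le\alpha\left[4\zeta_1/\Omega+\tau/e\right].
\ee
Both $X$ and $Y$ lie in $[0,1]$, so $X+Y\le1+XY$. In the product $\Omega$ drops out of the first term, and we use $X\le1$ in the second:
\be\label{lowT}
  \frac S{S_*}\le1+\frac{4\alpha^2+\alpha}e\,\tau\le1+41aT.
\ee
This proves (\ref{mainS}). The summands are continuous and dominated by $g_\id$, which is decreasing and integrable in $\zeta$, so $\mF^T\to\mF^0$ as $T\to0$. Hence $\Delta\mF=-\int_0^TS\,dT'$, and the same bounds hold for $-\Delta\mF/T$.

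For optimality, take two equal conductors with
\be\label{cond}
  \epsilon=1+\sigma_0/\zeta,\qquad0<\sigma_0<\infty.
\ee
They have $g_p(0)=2S_*$ and $g_s(0)=0$, so that $S=S_*-D[g_s]-D[g_p]$. For $z>0$ each summand is continuous in $\sigma_0$, and tends to $0$ as $\sigma_0\to0$ and to $g_\id$ as $\sigma_0\to\infty$. By the continuity of $D$, the entropy at fixed $T$ takes every value in
\be\label{sweep}
  2S_\id(T)-S_*<S<S_*
\ee
as $\sigma_0$ varies. Since $S_\id(0^+)=0$, the lower bound in (\ref{mainS}) and the leading constant in (\ref{lowT}) are optimal. For the plasma model $\epsilon=1+\Omega^2/z$ with $\Omega\to\infty$ we get $S\to2S_\id(T)$, which approaches $2S_*$ at high temperature. By bounded convergence in $\int_0^TS\,dT'$, the same examples show optimality for the free energy.

\subsection{Consequences for the temperature debate}

Let the materials now be changed in any way as $T\to0$ at fixed $a$, the entropy being evaluated for the permittivities reached at each $T$. The bounds (\ref{mainS}) do not depend on the materials, so every limit point of $S$ satisfies
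\be\label{residual}
  |S|\le\frac{\zeta(3)}{16\pi a^2}.
\ee
By (\ref{sweep}), every value in this interval occurs as a limit. The lower end is the Drude anomaly \cite{bezerra} at infinite plasma frequency. The upper end is the dielectric anomaly \cite{geyer} when the static permittivity of the host tends to $1$. No permittivities of the form (\ref{KK}) can combine the two polarisations into a larger anomaly.

If a material $\epsilon_T$ really depends on temperature, its thermodynamic entropy contains a further term proportional to $\partial\epsilon_T/\partial T$, which causality does not restrict. The bounds on $\mF^T[\epsilon_T]-\mF^0[\epsilon_T]$ still hold. Suppose that $\mF^0[\epsilon_T]=\mathrm{const}+o(T)$, so that no linear term enters through the zero temperature energy. Then the limit of the thermodynamic entropy, if it exists, equals that of $-\Delta\mF/T$ and also obeys (\ref{residual}).

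\section{Optimal bounds on the thermal pressure}\label{sec_pressure}

An inequality for $\Delta\mF$ cannot be differentiated with respect to $a$, so (\ref{mainP}) needs its own argument. In this section $\zeta$ and $\kappa$ are independent variables measured in units of $\zeta_1$. Put
\[
  q=e^{-\tau\kappa},\qquad M=\frac q{1-q},\qquad
  f_\sigma(\zeta,\kappa)=\frac{r_\sigma^{(1)}r_\sigma^{(2)}q}{1-r_\sigma^{(1)}r_\sigma^{(2)}q}\le M,
\]
and $f=f_s+f_p$. From (\ref{lif}) and $P=-\partial\mF/\partial a$,
\be\label{dP}
  \frac{\Delta P}{P_*}=-\frac{\tau^3}{\zeta(3)}\int_0^\infty\kappa^2\mE\,d\kappa;\qquad
  \mE(\kappa)=\msum_{0\le m\le\kappa}f(m,\kappa)-\int_0^\kappa f(\zeta,\kappa)\,d\zeta.
\ee
Since $\int\kappa^2Md\kappa=2\zeta(3)/\tau^3$, the bounds $-2P_*\le\Delta P\le P_*$ say that $\int\kappa^2\mE\,d\kappa$ lies between $-\frac12\int\kappa^2Md\kappa$ and $\int\kappa^2Md\kappa$.

We first record how $f_\sigma$ depends on $\zeta\in[0,\kappa]$. The function $f_s$ is non-decreasing because $B_j$ is. For the TM mode, $w^2=\eta[\eta+z(1-\eta)/\kappa^2]$. As $1-\eta$ is a Stieltjes function, both factors are non-negative, concave and non-decreasing in $z$, and so is their geometric mean $w$. Hence $r_p=2/(1+w)-1$ is convex and non-increasing in $z$. It is positive for $z\le\kappa^2$, so $f_p$ too is convex and non-increasing in $z$.

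At normal incidence, $\zeta=\kappa$, the two polarisations take the common value
\be
  f_0(\kappa)=\frac{R_0q}{1-R_0q};\qquad R_0=r_0^{(1)}r_0^{(2)},\quad
  r_0^{(j)}=\frac{\sqrt{\epsilon_j(\kappa^2)}-1}{\sqrt{\epsilon_j(\kappa^2)}+1},
\ee
where $R_0$ and $f_0$ are non-increasing in $\kappa$.

For the indicator function of $[0,b]$, the sum minus the integral in (\ref{dP}) is the sawtooth $h(b)=\frac12-\{b\}$, where $\{b\}$ is the fractional part. Decomposing into such indicators gives, for each polarisation,
\be\label{layer}
  \mE_\sigma=f_0h(\kappa)-\int_0^\kappa h(b)\,\partial_bf_\sigma(b,\kappa)\,db.
\ee
The total variation of $f_s$ is at most $f_0$, and that of $f_p$ is at most $Q\equiv M-f_0$.

\subsection{The largest thermal attraction}

Since $|h|\le\frac12$, equation (\ref{layer}) implies
\be\label{Eupper}
  \mE\le\tfrac12M+2f_0h.
\ee
The primitive of $2h$ is $\{\kappa\}(1-\{\kappa\})\in[0,\frac14]$, so $\int_0^b2\kappa^2h\,d\kappa\le b^2/4$. Because $f_0$ is non-increasing, partial integration gives
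\[
  \int_0^\infty2\kappa^2f_0h\,d\kappa\le\frac12\int_0^\infty\kappa f_0\,d\kappa\le\frac{\zeta(2)}{2\tau^2}.
\]
Thus $\Delta P/P_*\ge-1-\alpha\tau/2\ge-1-9aT$.

For the bound $-2P_*$, note that $\mE\le\frac12f(0,\kappa)\le M$ when $\kappa<\frac12$. For $\kappa\ge\frac12$, (\ref{Eupper}) gives
\[
  \mE-M\le M\left[2\max(h,0)-\tfrac12\right].
\]
The right hand side is positive only on the intervals $[n,n+\frac14)$ with $n\ge1$. Such an interval contributes at most $M(n)(n+\frac14)^2/16$ to $\int\kappa^2(\mE-M)d\kappa$. The preceding interval $[n-\frac12,n)$ contributes at most $-M(n)(n-\frac14)^2/4$. The sum is negative for every $n\ge1$, so $\Delta P\ge-2P_*$.

\subsection{The largest thermal repulsion}

Here we use convexity. It allows $f_p-f_0$ to be written as a positive mixture of the functions $\max(1-\zeta^2/b^2,0)$ with $0<b\le\kappa$, of total weight at most $Q$. For one such function with $n\le b\le n+1$, the sum minus the integral equals
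\[
  n+\frac12-\frac{n(n+1)(2n+1)}{6b^2}-\frac{2b}3 .
\]
This is concave in $b$ on each interval and equals $-1/(6b)$ at positive integers $b$. It is therefore never below $-\frac16$, and it is non-negative for $b\le\frac34$. Let $\beta=0$ for $\kappa\le\frac34$ and $\beta=\frac16$ otherwise. With (\ref{layer}) for the TE mode we get $\mE\ge2f_0h-\frac12f_0-\beta Q$, that is,
\be\label{IK}
  \int_0^\infty\kappa^2\left(\mE+\tfrac12M\right)d\kappa\ge I+K;\qquad
  I=\int_0^\infty2\kappa^2Mh\,d\kappa,\quad K=\int_0^\infty\kappa^2Qv\,d\kappa,
\ee
where $v=2\{\kappa\}-\frac12-\beta\ge2\{\kappa\}-\frac23$. It remains to show that $I+K\ge0$.

The quantity $I(\tau)$ does not involve the materials: $-8\pi^2T^4I$ is the thermal pressure between ideal mirrors. The standard mode sum for that pressure \cite{mehra} is $-\pi^2T^4/45-(\pi T/a^3)\sum_nn^2\ln(1-e^{-n\pi/aT})$, so
\be\label{Ilow}
  I=\frac1{360}+\frac{8\pi^2}{\tau^3}\sum_{n=1}^\infty n^2\ln\left(1-e^{-4\pi^2n/\tau}\right).
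\ee
Expanding the logarithms shows that $I$ decreases for $\tau<4\pi^2/3$. The sum is smaller in magnitude than $6\times10^{-5}$ at $\tau=4$ and than $7.5\times10^{-3}$ at $\tau=8$. Hence
\be\label{Ivalues}
  I>0.0027\quad(\tau\le4);\qquad I>0.0016\quad(\tau\le8).
\ee
Dropping the positive terms $m\ge1$ from the Matsubara sum gives in addition
\be\label{Ihigh}
  I\ge\frac{2\zeta(3)}{\tau^3}-\frac{2\pi^4}{15\tau^4}.
\ee

To estimate $K$ we write $Q=q(1-R_0)/[(1-q)(1-R_0q)]$ in two ways:
\be\label{Qforms}
  \frac{\kappa^2Q}{q}=\left(\frac\kappa{1-q}\right)^2\left[\frac1{1-q}+\frac{R_0}{1-R_0}\right]^{-1};\qquad
  Q=\kappa M\cdot\frac{1-R_0}\kappa\cdot\frac1{1-R_0q}.
\ee
The first shows that $\kappa^2Q/q$ is non-decreasing. The second shows that $Q$ is non-increasing, because all three factors are. For the middle factor, use $1-R_0=(1-r_0^{(1)})+r_0^{(1)}(1-r_0^{(2)})$ and $(1-r_0^{(j)})/\kappa=2/[\kappa+\sqrt{\kappa^2+B_j(\kappa^2)}]$.

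Suppose first that $\tau\le2$. On each interval $[n,n+1)$ the function $2\{\kappa\}-\frac23$ changes sign once, from negative to positive. The contribution of the interval to $K$ is therefore bounded below by freezing $\kappa^2Q/q$ at $\kappa=n+\frac13$. What remains is a non-negative multiple of
\[
  \int_0^1e^{-\tau u}\left(u-\tfrac13\right)du=\frac{1-e^{-\tau}}\tau\left[\frac1\tau-\frac1{e^\tau-1}-\frac13\right].
\]
By $\coth x\le1/x+x/3$, the bracket is at least $\frac16-\frac\tau{12}\ge0$. So $K\ge0$, while $I>0$ by (\ref{Ivalues}).

Suppose next that $\tau\ge2$. The weight $v$ is negative only on $[0,\frac14)$ and on the intervals $[n,n+\frac13)$ with $n\ge1$. For the latter, Jensen's inequality gives
\[
  \int_{n-1/2}^n\kappa^2v\,d\kappa\ge\tfrac5{12}\left(n-\tfrac14\right)^2
  \ge\tfrac19\left(n+\tfrac13\right)^2\ge\int_n^{n+1/3}\kappa^2|v|\,d\kappa .
\]
As $Q$ is non-increasing, the whole range $\kappa\ge\frac14$ makes a non-negative contribution to $K$. Using $Q\le M\le1/(\tau\kappa)$ on the rest,
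\be
  K\ge-\int_0^{1/4}\kappa^2M\left(\tfrac12-2\kappa\right)d\kappa\ge-\min\left\{\frac1{192\tau},\frac{\zeta(3)}{\tau^3}\right\}.
\ee
By (\ref{Ivalues}) and (\ref{Ihigh}), $I$ always exceeds this loss:
\[
\begin{array}{ll}
  2\le\tau\le4: & I>0.0027>1/384,\\
  4\le\tau\le8: & I>0.0016>1/768,\\
  8\le\tau\le11:\quad & I>0.78/\tau^3>1/(192\tau),\\
  \tau\ge11: & I>1.22/\tau^3>\zeta(3)/\tau^3.
\end{array}
\]
Thus $I+K\ge0$ in all cases, and $\Delta P\le P_*$. This completes the proof of (\ref{mainP}).

Optimality follows from dominated convergence in (\ref{dP}). For the conductors (\ref{cond}) with $\sigma_0\to\infty$ we get $\Delta P/P_*\to1-\tau^3I/\zeta(3)$, which tends to $1$ as $\tau\to0$. With $\sigma_0\to0$ we get $\Delta P/P_*\to-1$ at every $\tau$. For the plasma model with $\Omega\to\infty$ we get $\Delta P/P_*\to-\tau^3I/\zeta(3)$, which tends to $-2$ as $\tau\to\infty$.

\section*{Conclusions}

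In the constant reflection model, the double limit of zero temperature and perfect reflection is governed by a single scaling function, and the expansion (\ref{uniform}) holds uniformly across it. The entropy of the model is controlled by the complete monotonicity of its summand in the squared frequency. For real half-spaces this property holds unchanged for the TM mode, and after division by $\zeta^2$ for the TE mode. The signs of the two entropies, Nernst's theorem at fixed permittivity and the optimal entropy bounds all follow.

The pressure obeys corresponding bounds. No choice of permittivity gives a repulsive thermal correction larger than $\zeta(3)T/8\pi a^3$, which is the amount lost by removing the TE zero mode of an ideal metal. None gives an attractive correction larger than twice that amount.

These bounds concern local, isotropic, non-magnetic half-spaces separated by vacuum. Some restriction of this kind is necessary. A perfect conductor facing a perfectly permeable plate \cite{boyer} has $R=-1$ in both polarisations, and by (\ref{gR}) its entropy tends to $-\frac32S_*$ at high temperature. We have not determined the optimal bounds for magnetic, layered or spatially dispersive plates.

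\begin{thebibliography}{99}
\bibitem{casimir} H. B. G. Casimir, Proc. K. Ned. Akad. Wet. \textbf{51}, 793 (1948).
\bibitem{mehra} J. Mehra, Physica \textbf{37}, 145 (1967); L. S. Brown and G. J. Maclay, Phys. Rev. \textbf{184}, 1272 (1969).
\bibitem{ellingsen} S. {\AA}. Ellingsen, \emph{Casimir Lifshitz pressure and free energy: exploring a simple model}, arXiv:0811.1427 (2008).
\bibitem{lifshitz} E. M. Lifshitz, Sov. Phys. JETP \textbf{2}, 73 (1956).
\bibitem{review} G. L. Klimchitskaya and V. M. Mostepanenko, \emph{Current status of the problem of thermal Casimir force}, arXiv:2204.06290 (2022).
\bibitem{bostrom} M. Bostr\"om and B. E. Sernelius, Phys. Rev. Lett. \textbf{84}, 4757 (2000).
\bibitem{bezerra} V. B. Bezerra, G. L. Klimchitskaya, V. M. Mostepanenko and C. Romero, Phys. Rev. A \textbf{69}, 022119 (2004); arXiv:quant-ph/0401138.
\bibitem{geyer} B. Geyer, G. L. Klimchitskaya and V. M. Mostepanenko, Phys. Rev. D \textbf{72}, 085009 (2005); arXiv:quant-ph/0510054.
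\bibitem{hoye07} J. S. H{\o}ye, I. Brevik, S. A. Ellingsen and J. B. Aarseth, Phys. Rev. E \textbf{75}, 051127 (2007).
\bibitem{ingold} G.-L. Ingold, A. Lambrecht and S. Reynaud, Phys. Rev. E \textbf{80}, 041113 (2009); arXiv:0905.3608.
\bibitem{intravaia} F. Intravaia and C. Henkel, J. Phys. A \textbf{41}, 164018 (2008); arXiv:0710.4915.
\bibitem{nernst} S. A. Ellingsen, Phys. Rev. E \textbf{78}, 021120 (2008); arXiv:0710.1015.
\bibitem{hbm} J. S. H{\o}ye, I. Brevik and K. A. Milton, Phys. Rev. A \textbf{94}, 032113 (2016); arXiv:1607.06035.
\bibitem{passive} A. Lambrecht, M.-T. Jaekel and S. Reynaud, Phys. Lett. A \textbf{225}, 188 (1997); C. Genet, A. Lambrecht and S. Reynaud, Phys. Rev. A \textbf{67}, 043811 (2003).
\bibitem{khodja} M. R. Khodja and B. E. Khodja, \emph{Passive-reflector bounds and robust bilateral nonequilibrium Casimir repulsion}, arXiv:2610.02471 (2026).
\bibitem{escobar} C. A. Escobar, \emph{Casimir--Lifshitz response to Lorentz violation in finite dielectric slabs}, arXiv:2612.26999 (2026).
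\bibitem{ssv} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed. (De Gruyter, Berlin, 2012), chapters 1--3, 6 and 7.
\bibitem{gies} H. Gies, K. Langfeld and L. Moyaerts, JHEP \textbf{06}, 018 (2003); K. Klingm\"uller and H. Gies, \emph{Geothermal Casimir phenomena}, arXiv:0710.4473 (2007).
\bibitem{mackrory} J. B. Mackrory, T. Bhattacharya and D. A. Steck, Phys. Rev. A \textbf{94}, 042508 (2016); arXiv:1606.00150.
\bibitem{simon} B. Simon, \emph{Functional Integration and Quantum Physics} (Academic Press, New York, 1979).
\bibitem{boyer} T. H. Boyer, Phys. Rev. A \textbf{9}, 2078 (1974).
\end{thebibliography}

\end{document}
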